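\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bohr}{\operatorname{Bohr}}

\begin{document}

\title[Bohr sets without almost-periods]{Bohr sets in $(A-A)+(B-B)$ without density increments or almost-periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Sanders' appendix \cite{San08} to Bourgain's paper \cite{Bou08}. That theorem was designed for two applications, which we recall first and also reprove. One is a version of Fre{\u\i}man's theorem.
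\begin{theorem}\label{thm.freiman}
Every finite set $A \subset \Z$ with $|A+A| \leq K|A|$ lies in a multidimensional progression of dimension $O(K^{7/4}\log^3K)$ and size at most $\exp(O(K^{7/4}\log^3K))|A|$.
\end{theorem}
Chang \cite{Cha02}, building on Ruzsa \cite{Ruz94}, had obtained the exponent $2$, and Schoen \cite{Sch11} has since reached $1+o(1)$. Our argument gives $O(K\log^42K)$ in both places.

The other application concerns the dilates $\xi.A:=\{\xi a:a \in A\}$ of a set of reals.
\begin{theorem}\label{thm.dilates}
For every transcendental $\xi \in \R$ and every finite $A \subset \R$ with $|A|\geq 3$,
\begin{equation*}
|A+\xi.A| \gg \frac{(\log|A|)^{4/3}}{(\log\log|A|)^{8/3}}|A|.
\end{equation*}
\end{theorem}
This improved a result of Konyagin and {\L}aba \cite{KL06}. We obtain $|A+\xi.A| \gg \exp(c\log^{1/4}|A|)|A|$ for an absolute $c>0$. The sharp exponent, $1/2$ in place of $1/4$, is due to Conlon and Lim \cite{CL22}.

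We turn to the main theorem. Let $G$ be a finite abelian group; in \cite{San08} it is $\Z/N\Z$. Write $\|e^{2\pi i\theta}\|$ for the distance from $\theta$ to the nearest integer, and for a set $\Gamma$ of characters of $G$ put
\begin{equation*}
\Bohr(\Gamma,\delta):=\{t \in G:\|\gamma(t)\| \leq \delta \textrm{ for all } \gamma \in \Gamma\}.
\end{equation*}
\begin{theorem}\label{thm.main}
Let $A,B \subset G$ be non-empty, with $|A|=\alpha|G|$ and $|A+B| \leq K|B|$. Then $\Bohr(\Gamma,\delta) \cap \Bohr(\Lambda,\epsilon) \subset (A-A)+(B-B)$ for some $\Gamma,\delta,\Lambda,\epsilon$ satisfying
\begin{align*}
|\Gamma|&=O(K^{1/2}\log\alpha^{-1}), & \log\delta^{-1}&=O(K^{1/4}\log\alpha^{-1}\log(K\alpha^{-1})),\\
|\Lambda|&=O(K^{3/4}\log\alpha^{-1}), & \log\epsilon^{-1}&=O(\log(2+K\log\alpha^{-1})).
\end{align*}
\end{theorem}
(The $2$ keeps the last logarithm positive and is left implicit in \cite{San08}.) We prove this with $\Gamma$ empty, $|\Lambda|=O(K^{1/2}\log 2K\log\alpha^{-1})$, and $\epsilon$ equal to
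\begin{equation*}
\epsilon_\Lambda:=\frac{1}{6(1+|\Lambda|)}.
\end{equation*}
Changing one function in the proof gives a much stronger bound.
\begin{theorem}\label{thm.polylog}
Under the same hypotheses, $\Bohr(\Lambda,\epsilon_\Lambda) \subset (A-A)+(B-B)$ for some $\Lambda$ with $|\Lambda|=O(\log^22K\log\alpha^{-1})$.
\end{theorem}
Polylogarithmic bounds of this kind were first proved by Sanders \cite{San12}. The case $B=A$, $K=\alpha^{-1}$ is the rank bound $O(\log^32\alpha^{-1})$ for $2A-2A$ obtained recently by Fei \cite{Fei26} and by Hosseini, Kelley and Lovett \cite{HKL26}, which is the best we know of. (For longer sums in $\mathbb{F}_2^n$ more is known \cite{HKL26,PRS26}.) Our contribution is the proof.

The original proof of Theorem \ref{thm.main} iterates a density increment from \cite{Bou08} inside regular Bohr sets. The shortest later routes known to us \cite{San12,Fei26,HKL26} follow Croot and Sisask \cite{CS10}. They use a concentration inequality to approximate a function by means of a random tuple from $A^n$, convert the tuples into a set or distribution of almost-periods in $G$, and apply Chang's lemma \cite{Cha02} to that. Each also has a further step: repeated convolution in \cite{San12}, the same with a martingale estimate in \cite{Fei26}, and a variational choice of exponential weight in \cite{HKL26}. The last two papers prove almost-periodicity in $L^1$ as well, which we do not recover.

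Of these steps we keep only the proof of Chang's lemma. Put $S=A+B$ and consider the set $(S-a_1)\cap\dots\cap(S-a_n)$. Adding $t$ to every $a_i$ multiplies its Fourier coefficient at $\gamma$ by $\gamma(t)$. This is all that the Riesz product proof of Chang's lemma requires of a character, so that proof can be run directly on $A^n$, with these coefficients in place of characters. The random set need not be close to its mean, and there are no almost-periods to find. Beyond elementary inequalities, Theorems \ref{thm.main} and \ref{thm.polylog} use only Parseval's identity and the concavity of the logarithm.

Several ingredients are borrowed. The diagonal action on tuples is from \cite{CS10}, and keeping all the tuples so as to have an unbiased estimator is a theme of \cite{Fei26}. The function $h$ of \S\ref{sec.main} is used in \cite{San12}. Intersections of translates appear in work of Katz and Koester \cite{KK10}, Schoen \cite{Sch11}, and Kelley and Meka \cite{KM23}. The closest earlier argument is \cite[Lemma 9]{HKL26}, which treats a translation-equivariant random function in $L^2$ when it is close to a fixed function. Our weight for Theorem \ref{thm.polylog} is a polynomial counterpart of the exponential weight used there.

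In \S\ref{sec.riesz} we prove the variant of Chang's lemma, and in \S\ref{sec.criterion} we turn it into a criterion for finding Bohr sets. Theorems \ref{thm.main} and \ref{thm.polylog} follow in \S\ref{sec.main}. The two applications are deduced along standard lines in \S\ref{sec.freiman} and \S\ref{sec.dilates}.

\section{Dissociativity and Riesz products}\label{sec.riesz}

A set $\Lambda$ of characters is \emph{dissociated} if $\prod_{\lambda \in \Lambda}\lambda^{\sigma_\lambda}$ is non-trivial for every non-zero $\sigma \in \{-1,0,1\}^\Lambda$. If $\Lambda$ is a maximal dissociated subset of a set $\mathcal{L}$, then every $\gamma \in \mathcal{L}$ has the form $\prod_\lambda\lambda^{\sigma_\lambda}$ with $\sigma \in \{-1,0,1\}^\Lambda$, because adjoining a new element to $\Lambda$ creates a relation involving it. On $\Bohr(\Lambda,\epsilon_\Lambda)$ we then have $\|\gamma(t)\| \leq 1/6$, and so
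\begin{equation}\label{eq.span}
\Re\gamma(t) \geq 1/2 \textrm{ for all } \gamma \in \mathcal{L} \textrm{ and } t \in \Bohr(\Lambda,\epsilon_\Lambda).
\end{equation}

Until the end of \S\ref{sec.main}, $A \subset G$ has density $\alpha>0$ and $\E_a$ denotes the average over $a \in A^n$. For $y \in G^n$ and $t \in G$ we write $y+t:=(y_1+t,\dots,y_n+t)$.

The case $n=1$ of the next lemma is Chang's lemma. Apart from the truncation, the proof is the familiar one; compare the entropy arguments of \cite{IMR14,Lee17}.
\begin{lemma}\label{lem.chang}
Let $\Lambda$ be dissociated, and for each $\lambda \in \Lambda$ let $W_\lambda:G^n \rightarrow \C$ satisfy
\begin{equation*}
W_\lambda(y+t)=\lambda(t)W_\lambda(y) \textrm{ for all } y,t, \quad \E_aW_\lambda(a)=1, \quad \E_a|W_\lambda(a)|^2 \leq R.
\end{equation*}
Then $|\Lambda| \leq 8Rn\log\alpha^{-1}$.
\end{lemma}
\begin{proof}
Put $z_\lambda:=W_\lambda/(4R)$, and let $u_\lambda$ equal $z_\lambda$ where $|z_\lambda| \leq 1/2$ and $0$ elsewhere. We still have $u_\lambda(y+t)=\lambda(t)u_\lambda(y)$. Moreover
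\begin{equation*}
\log(1+\Re u_\lambda) \geq \Re z_\lambda-2|z_\lambda|^2.
\end{equation*}
Indeed, where $|z_\lambda| \leq 1/2$ this follows from $\log(1+s) \geq s-s^2$ for $|s| \leq 1/2$, and elsewhere the right side is negative.

Consider the positive function $p:=\prod_{\lambda \in \Lambda}(1+\Re u_\lambda)$. Expanding the product and using dissociativity gives $\E_{t \in G}\,p(y+t)=1$ for every $y$. Thus $p$ has mean $1$ on $G^n$, and hence mean at most $\alpha^{-n}$ on $A^n$. By concavity,
\begin{equation*}
n\log\alpha^{-1} \geq \E_a\log p(a) \geq |\Lambda|\left(\frac{1}{4R}-\frac{2R}{(4R)^2}\right)=\frac{|\Lambda|}{8R}.\qedhere
\end{equation*}
\end{proof}

\section{The second moment criterion}\label{sec.criterion}

We now insert the lemma into Bogolyubov's argument \cite{Bog39}. For $g:G \rightarrow \R$ write $\|g\|_2^2:=\sum_xg(x)^2$ and $\wh{g}(\gamma):=|G|^{-1/2}\sum_xg(x)\overline{\gamma(x)}$, so that $\sum_\gamma|\wh{g}(\gamma)|^2=\|g\|_2^2$.
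\begin{proposition}\label{prop.criterion}
Let $F:G^n \rightarrow \R$ and put $f(x):=\E_aF(a+x)$. If $f$ is not identically zero and
\begin{equation}\label{eq.moment}
\sum_x\E_aF(a+x)^2 \leq L\|f\|_2^2,
\end{equation}
then there is a set $\Lambda$ of at most $64Ln\log\alpha^{-1}$ characters such that
\begin{equation}\label{eq.overlap}
\sum_xf(x)f(x+t)>\tfrac{1}{4}\|f\|_2^2
\end{equation}
for every $t \in \Bohr(\Lambda,\epsilon_\Lambda)$.
\end{proposition}
\begin{proof}
Let $Z_\gamma(y)$ be the Fourier coefficient at $\gamma$ of the function $x \mapsto F(y+x)$. Then
\begin{equation*}
Z_\gamma(y+t)=\gamma(t)Z_\gamma(y), \quad \E_aZ_\gamma(a)=\wh{f}(\gamma), \quad \sum_\gamma\E_a|Z_\gamma(a)|^2 \leq L\|f\|_2^2,
\end{equation*}
the last by Parseval's identity and \eqref{eq.moment}. The characters outside
\begin{equation*}
\mathcal{L}:=\{\gamma:\E_a|Z_\gamma(a)|^2<8L|\wh{f}(\gamma)|^2\}
\end{equation*}
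therefore satisfy $\sum_{\gamma \notin \mathcal{L}}|\wh{f}(\gamma)|^2 \leq \|f\|_2^2/8$.

Let $\Lambda$ be a maximal dissociated subset of $\mathcal{L}$. Lemma \ref{lem.chang}, with $W_\lambda=Z_\lambda/\wh{f}(\lambda)$ and $R=8L$, gives the bound on $|\Lambda|$. For $t \in \Bohr(\Lambda,\epsilon_\Lambda)$, Parseval's identity and \eqref{eq.span} give
\begin{equation*}
\sum_xf(x)f(x+t)=\sum_\gamma|\wh{f}(\gamma)|^2\Re\gamma(t) \geq \left(\tfrac{1}{2}\cdot\tfrac{7}{8}-\tfrac{1}{8}\right)\|f\|_2^2>\tfrac{1}{4}\|f\|_2^2.\qedhere
\end{equation*}
\end{proof}

\section{The proofs of Theorems \ref{thm.main} and \ref{thm.polylog}}\label{sec.main}

Put $S:=A+B$, so that $S-S=(A-A)+(B-B)$, and let
\begin{equation*}
h(x):=|(A+x) \cap S|/|A|.
\end{equation*}
Then $0 \leq h \leq 1$, $h=1$ on $B$, and $\sum_xh(x)=|S| \leq K|B|$. If $t \notin S-S$ then $S$ and $S-t$ are disjoint, so
\begin{equation}\label{eq.disjoint}
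h(x)+h(x+t) \leq 1 \textrm{ for all } x \in G \textrm{ and } t \notin S-S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The sums $M_n:=\sum_xh(x)^n$, for $n \geq 1$, all lie between $|B|$ and $K|B|$. Let $j$ be the least integer with $4^j \geq 16K$. Since $M_j \leq KM_{4j}$, there is an $n \in \{j,2j\}$ with $M_n \leq K^{1/2}M_{2n}$.

Let $F$ be the indicator function of $S^n \subset G^n$. Then $f=h^n$ and $F^2=F$, so \eqref{eq.moment} reads $M_n \leq LM_{2n}$ and holds with $L=K^{1/2}$. Proposition \ref{prop.criterion} supplies a set $\Lambda$ of size $O(K^{1/2}\log2K\log\alpha^{-1})$.

If $t \notin S-S$ then $h(x)h(x+t) \leq 1/4$ by \eqref{eq.disjoint}, whence
\begin{equation*}
\sum_xf(x)f(x+t) \leq 4^{1-n}\sum_xh(x) \leq \tfrac{1}{4}|B| \leq \tfrac{1}{4}\|f\|_2^2,
\end{equation*}
and \eqref{eq.overlap} fails. Thus $\Bohr(\Lambda,\epsilon_\Lambda) \subset S-S$, and we take $\Gamma=\emptyset$, $\delta=1$ and $\epsilon=\epsilon_\Lambda$.
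\end{proof}

To make $L$ an absolute constant, we let a coordinate outside $S$ reduce $F$ slightly instead of making it vanish. One coordinate is left as before, to control the points where $h$ is small.

\begin{proof}[Proof of Theorem \ref{thm.polylog}]
Let $m$ be the least integer with $(3/2)^m \geq 4K$, put $k:=m^2$ and $n:=k+1$, and take
\begin{equation*}
F(y):=1_S(y_n)\prod_{i=1}^k(m+1_S(y_i)), \textrm{ so that } f=h(m+h)^k.
\end{equation*}
Bernoulli's inequality gives $(1+\frac{1}{2m+1})^{2m} \geq 3/2$, and so $(m+1)^{2k} \geq 4K(m+\frac12)^{2k}$. Hence
\begin{equation}\label{eq.tail}
\sum_xh(x)(m+\tfrac12)^{2k} \leq \tfrac14|B|(m+1)^{2k} \leq \tfrac14\|f\|_2^2.
\end{equation}
By independence of the coordinates, and writing $h$ for $h(x)$,
\begin{equation*}
\E_aF(a+x)^2=h\big((m+h)^2+h(1-h)\big)^k \leq \left(1+\tfrac{1}{4k}\right)^kh(m+h)^{2k} \leq 2h(m+h)^{2k}.
\end{equation*}
Where $h(x) \geq 1/2$ this is at most $4f(x)^2$, and by \eqref{eq.tail} its sum over the other $x$ is at most $\|f\|_2^2/2$. So \eqref{eq.moment} holds with $L=5$, and Proposition \ref{prop.criterion} supplies a set $\Lambda$ of size $O(\log^22K\log\alpha^{-1})$.

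If $t \notin S-S$ then $(m+h(x))(m+h(x+t)) \leq (m+\frac12)^2$ by \eqref{eq.disjoint}. Thus $f(x)f(x+t) \leq h(x)(m+\frac12)^{2k}$, and \eqref{eq.tail} shows that \eqref{eq.overlap} fails. Again $\Bohr(\Lambda,\epsilon_\Lambda) \subset S-S$.
\end{proof}

\section{Fre{\u\i}man's theorem: the proof of Theorem \ref{thm.freiman}}\label{sec.freiman}

We follow the scheme of Ruzsa \cite{Ruz94} and Chang \cite{Cha02}, as \cite{San08} does. A \emph{progression} of dimension $d$ is a set $\{x_0+\sum_{i=1}^dl_ix_i:l_i \in \Z,\ 0 \leq l_i<L_i\}$, and it is \emph{proper} if these sums are distinct. We quote three classical facts about finite non-empty sets.
\begin{enumerate}
\item \label{fact.pr} (Pl{\"u}nnecke--Ruzsa; see \cite[\S6.5]{TV06}.) If $|X+Y| \leq K|X|$ in an abelian group, then $|rY-sY| \leq K^{r+s}|X|$ for all integers $r,s \geq 0$.
\item \label{fact.model} (Ruzsa; see \cite[Theorem 8.9]{Nat96}.) If $A \subset \Z$ and $N \geq 32|8A-8A|$ is prime, then some subset of $A$ of size at least $|A|/8$ is Fre{\u\i}man $8$-isomorphic to a subset of $\Z/N\Z$.
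\item \label{fact.bohr} (Ruzsa; see \cite[Proposition 4.23]{TV06}.) If $N$ is prime, $d \geq 1$, $0<\epsilon<1/2$ and $\Lambda$ is a set of at most $d$ characters of $\Z/N\Z$, then $\Bohr(\Lambda,\epsilon)$ contains a proper progression of dimension at most $d$ and size at least $(\epsilon/d)^dN$.
\end{enumerate}

\begin{proposition}\label{prop.progression}
Let $A \subset \R$ be finite and non-empty with $|A+A| \leq K|A|$. Then for some positive integer $d=O(\log^32K)$, the set $2A-2A$ contains a proper progression of dimension at most $d$ and size at least $(6d^2)^{-d}|A|$.
\end{proposition}
\begin{proof}
Identify the group generated by $A$ with some $\Z^r$. For large integers $q$ the map $x \mapsto \sum_iq^ix_i$ is a Fre{\u\i}man $8$-isomorphism on $A$, so we may assume that $A \subset \Z$.

Choose a prime $N$ between $32|8A-8A|$ and $64|8A-8A|$. By (\ref{fact.pr}) we have $|A| \leq N \leq 64K^{16}|A|$. The set $A' \subset \Z/N\Z$ given by (\ref{fact.model}) therefore has density at least $2^{-9}K^{-16}$, and $|A'+A'| \leq 8K|A'|$. Apply Theorem \ref{thm.polylog} with both sets equal to $A'$, and then (\ref{fact.bohr}) with $d=1+|\Lambda|$. This gives a proper progression of the required dimension and size in $2A'-2A'$. That set is Fre{\u\i}man $2$-isomorphic to a subset of $2A-2A$, and $2$-isomorphisms preserve proper progressions.
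\end{proof}

What remains is Chang's covering argument.

\begin{proof}[Proof of Theorem \ref{thm.freiman}]
We may assume that $|A| \geq 2$, so that $K \geq 3/2$. Let $P_0$ be the progression of Proposition \ref{prop.progression} and put $r:=\lceil 2K\rceil$. Given $P_i$, choose $T_i \subset A$ maximal subject to $|T_i| \leq r$ and the sets $x+P_i$, $x \in T_i$, being disjoint. If $|T_i|=r$ put $P_{i+1}:=P_i+T_i$, and otherwise stop. Since $P_i \subset (i+2)A-2A$, (\ref{fact.pr}) gives
\begin{equation*}
(2K)^i(6d^2)^{-d}|A| \leq |P_i| \leq K^{i+4}|A|,
\end{equation*}
so we stop at some index $j=O(\log^42K)$.

Let $Q_i$ be the progression of all $\{-1,0,1\}$-combinations of the elements of $T_i$. It contains $T_i$ and $T_i-T_i$. By the maximality of $T_j$,
\begin{equation*}
A \subset T_j+P_j-P_j \subset (P_0-P_0)+Q_0+\dots+Q_j.
\end{equation*}
The right side is a progression of dimension at most $d+r(j+1)=O(K\log^42K)$. As $|P_0| \leq K^4|A|$, its size is at most $2^d3^{r(j+1)}|P_0| \leq \exp(O(K\log^42K))|A|$. Both bounds are stronger than required.
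\end{proof}

\section{Sums of dilates: the proof of Theorem \ref{thm.dilates}}\label{sec.dilates}

We adapt the argument of \cite[\S6]{San08}, which is attributed there to Bourgain. It uses Ruzsa's covering lemma: if $|X+A| \leq C|A|$ then $X \subset A-A+T$ for some $T$ with $|T| \leq C$. (Take $T \subset X$ maximal with the sets $x+A$, $x \in T$, disjoint.)

\begin{proof}[Proof of Theorem \ref{thm.dilates}]
Put $K:=|A+\xi.A|/|A|$ and $D:=2A-2A$. Fact (\ref{fact.pr}) of \S\ref{sec.freiman}, with $X=\xi.A$, gives $|rA-sA| \leq K^{r+s}|A|$. In particular $|A+A| \leq K^2|A|$. Taking the longest side of the progression in Proposition \ref{prop.progression}, we find an arithmetic progression $P \subset D$ with
\begin{equation*}
|P| \geq |A|^{1/d}/(6d^2), \textrm{ where } d=O(\log^32K).
\end{equation*}

By the covering lemma, $\xi.A \subset A-A+U$ and $6A-6A \subset A-A+V$ with $|U| \leq K$ and $|V| \leq K^{13}$. The set $T:=V+2U-2U$ then has $|T| \leq K^{17}$ and
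\begin{equation*}
D+\xi.D \subset 6A-6A+2U-2U \subset D+T.
\end{equation*}
By induction on $l$,
\begin{equation*}
D+\xi.D+\dots+\xi^l.D \subset D+T+\xi.T+\dots+\xi^{l-1}.T.
\end{equation*}
The left side contains $P+\xi.P+\dots+\xi^l.P$, which has $|P|^{l+1}$ elements because $\xi$ is transcendental. Thus $|P|^{l+1} \leq |D|K^{17l}$ for every $l$, and so $|P| \leq K^{17}$. It follows that
\begin{equation*}
\log|A| \leq d\log(6d^2K^{17})=O(\log^42K).
\end{equation*}
Hence $2K \geq \exp(c\log^{1/4}|A|)$ for an absolute $c>0$, which is stronger than required.
\end{proof}

\end{document}
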